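\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\def\P{\mathbf P}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\fq{\mathbf F_{q^2}}
\def\bff{\mathbf f}
\def\bg{\mathbf g}
\def\eps{\varepsilon}

\begin{document}
\title{Plane maximal curves whose degree does not divide $q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=p^v$ with $p$ prime. We show that the degree $d$ of a non-singular plane $\fq$-maximal curve either divides $q+1$ or satisfies $d^2\le C_0\,q\,p^{\lfloor v/3\rfloor}$, where $C_0$ is an absolute constant. This determines all the degrees above that bound. For $q=p$ and $q=p^2$ the bound on $d$ has order $\sqrt q$. Under Bunyakovsky's conjecture, Hurwitz curves show that this order is the best possible for $q=p$.
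\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $q=p^v$ be a power of a prime $p$. A non-singular, geometrically irreducible, projective curve of genus $g$ over $\fq$ is called $\fq$-maximal when it has
$$
q^2+1+2qg
$$
rational points, the largest number allowed by the Hasse--Weil theorem. The basic example is the Hermitian curve, that is, the Fermat curve of degree $q+1$. Maximality passes to $\fq$-covered curves \cite[Prop. 6]{lachaud}. Hence the Fermat curve of degree $d$ is $\fq$-maximal for every divisor $d$ of $q+1$.

This paper is about the other degrees that a plane maximal curve can have; by a plane maximal curve we always mean a non-singular one. The degree $d$ is at most $q+1$, with equality only for the Hermitian curve \cite{rs}. For odd $q\ge 11$, the Fermat curve is the only example with $d=(q+1)/2$; see \cite{chkt}. Aguglia, Korchm\'aros and Torres \cite[Thm. 2.12]{akt} proved that, for $q=8$ or $q\ge11$,
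\begin{equation}\label{eq1.1}
d=q+1\,,\qquad\text{or}\qquad d=\lfloor (q+2)/2\rfloor\,,\qquad\text{or}\qquad d\le d_5(q)\,,
\end{equation}
where $d_5(q)$ is an explicit function of size roughly $2q/5$. They also decided when a Hurwitz curve is maximal. These curves provide degrees that do not divide $q+1$, all of size $O(\sqrt q)$. Further plane maximal curves, with $d$ dividing $(q+1)/2$, appear in \cite{abs}. Recently, Ma and Wang \cite[Thm. A]{mw} showed that for $q\ge125$ every $\fq$-maximal curve of genus greater than $(q^{5/3}-2q+q^{2/3})/2$ is a quotient of the Hermitian curve. For plane curves, this covers the degrees above roughly $q^{5/6}$.

Our main result, Theorem \ref{thm5.1}, gives an absolute constant $C_0$ such that
\begin{equation}\label{eq1.2}
d\mid q+1\qquad\text{or}\qquad d^2\le C_0\,q\,p^{\lfloor v/3\rfloor}\,.
\end{equation}
Thus a degree not dividing $q+1$ is $O(q^{1/2})$ for $v\le2$, is $O(q^{5/8})$ for $v=4$, is $O(q^{3/5})$ for $v=5$, and is $O(q^{2/3})$ in all cases. We expect the factor $p^{\lfloor v/3\rfloor}$ to be unnecessary, but we have not been able to remove it for $v\ge3$. Sharpness is discussed in Remarks \ref{rem5.1} and \ref{rem5.2}.

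In Section \ref{s2} we attach to a plane maximal curve a two-dimensional family of plane curves of degree about $q/d$. At each point of the maximal curve, one member has contact of order at least $q$ with it; we call these members the osculating curves. In Section \ref{s3} the large number of rational points is used to show that the family satisfies a differential equation of the form $y''=(\text{cubic in }y')$. In Section \ref{s4} we deduce that either the osculating curves are rational, or $q$ is a product of three powers of $p$, each at least a constant times $d^2/q$. In Section \ref{s5} we show that the first alternative forces $d\mid q+1$.

Several ideas come from earlier work. The family is defined by the form underlying the embedding theorem of Korchm\'aros and Torres \cite{kt}. Lemma \ref{lem2.1} is a known fact on linear series on plane curves (cf. \cite{gr} and \cite[Lemma 20.2]{mw}), which we prove by Lazarsfeld's method \cite{laz}. The estimate in Lemma \ref{lem3.1} is of St\"ohr--Voloch type \cite{sv}. Ma and Wang \cite[Secs. 10--13]{mw} also combine contact of order $q$ with heights to prove that a tangent map is birational, and Proposition \ref{prop4.1} is a statement of this kind. Attaching a second order differential equation to a Hermitian equation goes back to B.~Segre \cite{segre} in complex analysis. Equations cubic in $y'$ are Cartan's projective connections \cite{cartan}, and Lemma \ref{lem4.3} is modelled on Frobenius-projective structures; see \cite{wak}. No result from these last three papers is used. For Hasse derivatives we refer to \cite{sv}.

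\section{The osculating curves of a plane maximal curve}\label{s2}

We work over an algebraic closure $k$ of $\fq$. Let $\cX:F(x)=0$ be a plane $\fq$-maximal curve of degree $d$. All constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute. \emph{Up to and including Proposition \ref{prop5.1}, we assume that $d^2/q$ exceeds a sufficiently large absolute constant.}

Since $\cX$ is non-singular, any two plane curves $A,B$ satisfy
\begin{equation}\label{eq2.1}
I_P(A,B)\ge\min\{I_P(A,\cX),I_P(B,\cX)\}\qquad\text{for $P\in\cX$}\,.
\end{equation}

\begin{lemma}\label{lem2.1}
Let $\cL$ be a globally generated line bundle on $\cX$ of degree $n$, with $0<n<(d^2-1)/4$. Then $\cL\cong\cO_\cX(b)(-Z)$, where $b\le 2n/d$ and $Z$ is effective of degree at most $b^2$. In particular, a function of degree $n$ on $\cX$ is a quotient of two forms of degree at most $2n/d$.
\end{lemma}

\begin{proof}
Take sections $f_0,f_1$ of $\cL$ with no common zero. The kernel $\cE$ of the surjection $\cO_{\P^2}^2\to\cL$ is a rank two bundle with determinant $\cO(-d)$. For $b_0:=\lfloor(d-2)/2\rfloor$,
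$$
\chi(\cE(b_0))=(b_0+1)(b_0+2)-n-b_0d+\frac{d(d-3)}2\ge\frac{d^2-1}4-n>0\,.
$$
As $H^2(\cE(b_0))$ is dual to $H^0(\cE(d-3-b_0))$ and $d-3-b_0\le b_0$, we get $H^0(\cE(b_0))\ne0$. So $A_0f_0+A_1f_1=0$ for some coprime forms $A_0,A_1$ of degree $b\le b_0$. Then $\cL\cong\cO_\cX(b)(-Z)$, where $Z$ is the divisor of their common zeros on $\cX$. By (\ref{eq2.1}) and B\'ezout's theorem, $\deg Z\le b^2$. Hence $n\ge b(d-b)\ge bd/2$.
\end{proof}

Let $\Phi$ be the Frobenius morphism of $\cX$ over $\fq$, and let $P_0\in\cX(\fq)$. By \cite[Cor. 1.2]{fgt},
\begin{equation}\label{eq2.2}
qP+\Phi(P)\sim(q+1)P_0\qquad\text{for every $P\in\cX$}\,.
\end{equation}
In particular $\cL:=\cO_\cX((q+1)P_0)$ is globally generated. Let $a$ be the least integer such that $\cL\cong\cO_\cX(a)(-Z)$ with $Z$ effective, and set
$$
z:=\deg Z=ad-(q+1)\,,\qquad \sigma:=d/a\,,\qquad N:=\#\cX(\fq)\,.
$$
Our aim is to prove that $z=0$. Lemma \ref{lem2.1} gives $(q+1)/d\le a\le 2(q+1)/d$ and $z\le4a^2$. Therefore
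\begin{equation}\label{eq2.3}
ad\asymp q\,,\qquad \sigma\asymp d^2/q\asymp q/a^2\,,\qquad N=qd^2+O(q^2)\,.
\end{equation}
Thus $\sigma$ and $q$ are large, and $q^2=O(N/\sigma)$.

Let $\cY:G(y)=0$ be obtained from $\cX$ by raising the coefficients of $F$ to the $q$-th power, and let $\cL'$, $Z'$ be the corresponding conjugates of $\cL$, $Z$. Raising coordinates to the $q$-th power gives morphisms $\rho:\cX\to\cY$ and $\rho':\cY\to\cX$ with $\rho'\rho=\Phi$. The curves
$$
\Gamma:=\{(P,\rho(P))\}\qquad\text{and}\qquad\Gamma':=\{(\rho'(Q),Q)\}
$$
on $\cX\times\cY$ meet transversally in $N$ points. By (\ref{eq2.2}) and the see-saw principle, $\cO(\Gamma+\Gamma')\cong\cL\boxtimes\cL'$. By the K\"unneth formula there is then a form $H(x,y)$ of bidegree $(a,a)$, coming from $H^0(\cL)\otimes H^0(\cL')$, which cuts out on $\cX\times\cY$ the divisor
\begin{equation}\label{eq2.4}
\Gamma+\Gamma'+Z\times\cY+\cX\times Z'\,.
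\end{equation}

Let $M\subset\P^2\times\P^2$ be the threefold $H=0$. On $\P^2\times\cY$ the divisor of $H$ is $S+\P^2\times Z'$, where $S$ is the divisor of a section of $\cO(a)\boxtimes\cL'$. The surface $S$ is flat over $\cY$, has degree $q+1$ over $\P^2$, and cuts out $\Gamma+\Gamma'+Z\times\cY$ on $\cX\times\cY$. Its fibres over $\cY$ are the osculating curves. The construction is symmetric in $(\cX,\Gamma)$ and $(\cY,\Gamma')$. We write $S'\subset\cX\times\P^2$ for the counterpart of $S$, and we use the counterpart of each statement freely.

Let $K:=k(\cY)$, and let $C\subset\P^2_K$ be the generic fibre of $S\to\cY$. We regard $\Gamma$ and $\Gamma'$ also as closed points of $C$, of degrees $q$ and $1$. Over $\bar K$ the first becomes $qP_\Gamma$ for a single point $P_\Gamma$, and $I_{P_\Gamma}(C,\cX)=q$.

We denote by $h$ the absolute height on projective spaces over $\bar K$, normalized so that $h(f):=h(1:f)$ is the degree of $f$ for $f\in K$. The height of a polynomial is that of its vector of coefficients. By Gauss's lemma, the height of a binary form is the sum of the heights of its zeros.

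\begin{lemma}\label{lem2.2}
\begin{enumerate}
\item[\rm(1)] The curve $C$ is geometrically integral. So are $M$ and the generic fibres of its two projections.
\item[\rm(2)] Let $ab<q$. A form of degree $b$ over $\bar K$ that does not vanish on $C$ meets $\cX$ at $P_\Gamma$ with multiplicity at most $ab$. In particular, a form of degree $b$ over $K$ that vanishes at $\Gamma$ vanishes on $C$.
\item[\rm(3)] Let $ab<q$. A form of bidegree $(b,b)$ that vanishes on $\Gamma$ or on $\Gamma'$ is divisible by $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $K$-irreducible component of $C$ through $\Gamma$ cuts out on $\cX$ either $Z_1+\Gamma$ or $Z_1+\Gamma+\Gamma'$, with $0\le Z_1\le Z$. We specialize to the points of $\cY$. In the first case the class of $qP$ would be independent of $P\in\cX$, so $q$ would kill the Jacobian of $\cX$, which is absurd. In the second case the component has degree at least $a$, by the choice of $a$. So $C$ is integral. It has the smooth $K$-rational point $\Gamma'$, and hence it is geometrically integral. As $C$ is a specialization of the generic fibre of the second projection of $M$, the other assertions follow from this and from symmetry.

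(2) This follows from (\ref{eq2.1}) and B\'ezout's theorem.

(3) Suppose that the form vanishes on $\Gamma$. By (2) it vanishes on $S$. The generic fibre of the first projection of $M$ is an integral plane curve of degree $a$, and $S$ gives a subscheme of it of length $q+1>ab$. So the form vanishes on $M$.
\end{proof}

We call an element of $k(M)$ \emph{small} if it is a quotient of two forms of bidegree $(b,b)$ with $b=O(a)$. We say \emph{almost all points} for ``all but $O(q^2)$ of the $N$ points of $\Gamma\cap\Gamma'$''. The bundle $\cO(b,b)$ has degree $bd(q+1)$ on $\Gamma$. So, by Lemma \ref{lem2.2}(3), a non-zero small function restricts to non-zero functions on $\Gamma$, $\Gamma'$, $S$ and $S'$, and it is a unit at almost all points.

Choose general affine coordinates $(x_1,x_2)$ and $(y_1,y_2)$ in the two planes. Then the lines at infinity are transversal to $\cX$ and $\cY$ and avoid $Z$ and $Z'$, and the partial derivatives $F_{x_2}$, $G_{y_2}$, $H_{x_2}$, $H_{y_2}$ are non-zero. On $k(M)$, let $D^{(i)}$ be the Hasse derivatives over $k(y)$ with respect to $x_1$, and let $E^{(i)}$ be those over $k(x)$ with respect to $y_1$. Put $D:=D^{(1)}$, $E:=E^{(1)}$, and
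$$
\psi:=Dx_2=-H_{x_1}/H_{x_2}\,,\qquad\varphi:=Ey_2=-H_{y_1}/H_{y_2}\,,\qquad\varphi_2:=E^{(2)}y_2\,.
$$
These functions are small, and so are their derivatives of bounded order. Let $\tau,\tau_2\in K$ be the first two Hasse derivatives of $y_2$ with respect to $y_1$ on $\cY$. The forms of degree $d-1$ given by $G_{y_1}$ and $G_{y_2}$ have no common zero on $\cY$. Hence
\begin{equation}\label{eq2.5}
h(\tau)=d(d-1)\,.
\end{equation}
Note also that $EG=G_{y_2}(\varphi-\tau)$ on $S$.

\begin{lemma}\label{lem2.3}
\begin{enumerate}
\item[\rm(1)] On $\Gamma'$ we have $\varphi=\tau$, $\varphi_2=\tau_2$ and $EG=0$. On $\Gamma$ we have $DF=0$.
\item[\rm(2)] At almost all points, $S$ is smooth with local coordinates $x_1,y_1$, the function $F$ is a local equation of $\Gamma+\Gamma'$ on $S$, and $\varphi-\tau$ is a local equation of $\Gamma'$ on $S$.
\item[\rm(3)] $D\varphi\ne0$ and $E\psi\ne0$.
\end{enumerate}
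\end{lemma}

\begin{proof}
(1) For a general $(x,y)\in\Gamma'$, the curve $H(x,\cdot)=0$ is smooth at $y$ and meets $\cY$ there with multiplicity $q\ge3$. The last assertion is symmetric to $EG=0$.

(2) We discard the points at infinity, those over $Z$ or $Z'$, and the zeros of $F_{x_2}G_{y_2}H_{x_2}H_{y_2}$. Only the last assertion then needs proof. Locally on $\cX\times\cY$ we have $H=\gamma\gamma'$, where $\gamma,\gamma'$ are equations of $\Gamma,\Gamma'$. Here $\partial\gamma/\partial y_1$ is a unit, while $\partial\gamma'/\partial y_1$ vanishes on $\Gamma'$ because $\rho'$ is inseparable. So $H_{y_1}+\tau H_{y_2}=H_{y_2}(\tau-\varphi)$ vanishes on $\Gamma'$, and its restriction to $\Gamma$ has a simple zero at the point. Its divisor on $S$ is therefore $\Gamma'$ near the point.

(3) By (2), $\varphi-\tau$ is a local parameter of $C$ at $\Gamma'$. So $D\varphi\ne0$, and symmetrically $E\psi\neq 0$.
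\end{proof}

\section{A differential equation}\label{s3}

We first show that $\varphi_2$ is a cubic polynomial in $\varphi$ on $S$. From this we derive a bilinear relation between the first derivatives of $F$ and $G$ which holds on the whole of $M$.

\begin{lemma}\label{lem3.1}
On $S$ we have $\varphi_2=c_0+c_1\varphi+c_2\varphi^2+c_3\varphi^3$, where $c_i\in K$ and $h(1:c_0:c_1:c_2:c_3)=O(q)$.
\end{lemma}

\begin{proof}
Multiplying $1,\varphi,\varphi^2,\varphi^3,\varphi_2$ by $H_{y_2}^3$ gives five forms of bidegree $(3a,3a)$. They define a map from $\cO_\cY^5$ to the direct image of $\cO_S(3a,3a)$ on $\cY$. Its image $\cW$ is a vector bundle of rank $4$ or $5$, since $\varphi$ is not constant on $C$.

\begin{claim}\label{claim1}
If the local sections of a non-zero subsheaf $\cV\subseteq\cW$ vanish at $n$ given points of $\Gamma$, then $q\deg\cV\le{\rm rank}(\cV)\,(O(q^2)-n)$.
\end{claim}

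Identify $\Gamma$ with $\cX$, and let $\cN$ be the sheaf of sections of $\cO_\Gamma(3a,3a)$ vanishing at the $n$ points. Restriction to $\Gamma$ gives a map $\rho^*\cV\to\rho^*\rho_*\cN$. The target is the sheaf of principal parts of $\cN$ of order $q-1$. At the generic point, the map sends a form on $C$ to its expansion along $\cX$ at $P_\Gamma$. By Lemma \ref{lem2.2}(2), $\rho^*\cV$ therefore injects into the sheaf of principal parts of order $3a^2$. That sheaf is filtered by the line bundles $\cN\otimes\Omega_\cX^{\otimes i}$ with $0\le i\le 3a^2$. Their degrees are at most $3ad(q+1)-n+3a^2d^2=O(q^2)-n$, and the claim follows.

Suppose that $\cW$ has rank $5$, so that $\cW=\cO_\cY^5$. Let $\cV$ be the kernel of the restriction to $\Gamma'$. It has rank $4$. By Lemma \ref{lem2.3}(1),
$$
\deg\cV=-h(1:\tau:\tau^2:\tau^3:\tau_2)\ge-3d^2\,,
$$
because these five functions become polynomials of degree at most $3d$ when multiplied by $G_{y_2}^3$. The sections of $\cV$ vanish at the $N$ points of $\Gamma\cap\Gamma'$. So Claim \ref{claim1} and (\ref{eq2.3}) give $-3qd^2\le-4qd^2+O(q^2)$. This is impossible, as $d^2/q$ is large.

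Thus $\cW$ has rank $4$, and $\deg\cW=O(q)$ by Claim \ref{claim1} with $n=0$. The kernel of $\cO^5_\cY\to\cW$ gives a linear relation of height $\deg\cW$ among the five functions. The coefficient of $\varphi_2$ in it is non-zero.
\end{proof}

\begin{lemma}\label{lem3.2}
There are small functions $\beta,\beta'$ such that $E^{(2)}G=\beta'\,EG$ on $S$ and $D^{(2)}F=\beta\,DF$ on $S'$.
\end{lemma}

\begin{proof}
By symmetry it suffices to find $\beta'$. Let $G_{20},G_{11},G_{02}$ be the partial Hasse derivatives of $G$ of order two. By Lemma \ref{lem3.1}, $E^{(2)}G=Q(\varphi)$ on $S$, where
$$
Q(t):=G_{20}+G_{11}t+G_{02}t^2+G_{y_2}(c_0+c_1t+c_2t^2+c_3t^3)\in K[t]\,.
$$
By Lemma \ref{lem2.3}(1), $Q(\tau)=0$. So $Q(t)=(G_{y_1}+G_{y_2}t)(b_0+b_1t+b_2t^2)$ with $b_i\in K$.

Let $w$ be the valuation at a point of $\cY$. Put $w_0:=0$ if the point is affine, and $w_0:=-(d-1)$ otherwise. Then $\min\{w(G_{y_1}),w(G_{y_2})\}=w_0$, and each coefficient of $Q$ has valuation at least $w_0+\min\{0,w(c_0),\dots,w(c_3)\}$. By Gauss's lemma, $w(b_i)\ge\min\{0,w(c_0),\dots,w(c_3)\}$. Hence $h(b_i)=O(q)$. By Lemma \ref{lem2.1}, each $b_i$ is a quotient of forms in $y$ of degree $O(a)$. With these representatives we take $\beta':=b_0+b_1\varphi+b_2\varphi^2$.
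\end{proof}

\begin{proposition}\label{prop3.1}
There are small functions $\lambda,\lambda',\nu$ such that, in $k(M)$,
\begin{equation}\label{eq3.1}
DF\cdot EG-F\cdot DEG-G\cdot EDF-\lambda F\cdot EG-\lambda'G\cdot DF=\nu FG\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda:=\beta-D^{(2)}\varphi/D\varphi$. We expand on $C$ at $\Gamma'$ in the local parameter $t:=x_1-x_1(\Gamma')$. Both $F$ and $\varphi-\tau$ have a simple zero there. Since $\Gamma'\subset S'$, Lemma \ref{lem3.2} gives
$$
\frac{DF}F=\frac1t+\beta+t(\cdots)\,,\qquad\frac{DEG}{EG}=\frac{D\varphi}{\varphi-\tau}=\frac1t+\frac{D^{(2)}\varphi}{D\varphi}+t(\cdots)\,.
$$
Hence the function
$$
U:=EG\cdot DF/F-DEG-\lambda\,EG
$$
on $S$ vanishes at least twice along $\Gamma'$.

\begin{claim}\label{claim2}
$U=0$.
\end{claim}

By Lemma \ref{lem2.3}(1), $FU$ vanishes on $\Gamma$ and on $\Gamma'$. Let $W$ be the product of a common denominator of the small functions occurring in $FU$ and a non-zero form in $x$ of degree $a$ passing through $Z$. Then $WFU$ is given by a form of bidegree $(d+O(a),d+O(a))$ which vanishes on $\Gamma+\Gamma'+Z\times\cY$. This divisor of $\cX\times\cY$ is the subscheme $F=0$ of $S$. So $WU$ is a regular section of a bundle $\cO_S(O(a),d+O(a))$.

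On $\Gamma$ this bundle has degree $qd^2+O(q^2)$. The section vanishes at least twice at almost all points, which gives $2qd^2-O(q^2)$ zeros. So it vanishes on $\Gamma$. On $C$ it is given by a form of degree $O(a)$, and the claim follows from Lemma \ref{lem2.2}(2).

Define $\lambda'$ symmetrically, and let $V$ be the left side of (\ref{eq3.1}). By Claim \ref{claim2} and its counterpart, $V$ vanishes on $S$ and on $S'$. Recall that $H^1(\P^2\times\P^2,\cO(i,j))=0$ for all $i,j$, so that every section of $\cO_M(i,j)$ is given by a form.

Clear the small denominators of $V$ and multiply by a form in $y$ of degree $a$ through $Z'$. The result vanishes on $S+\P^2\times Z'$, which is the subscheme $G=0$ of $M$. So it is divisible by $G$ on $M$. The quotient vanishes on $S'$. After multiplication by a form in $x$ of degree $a$ through $Z$, it is likewise divisible by $F$. What remains is a form of bidegree $(O(a),O(a))$. Therefore $\nu:=V/(FG)$ is small.
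\end{proof}

Consider the column vectors $\bff:=(F,F_{x_1},F_{x_2})^t$ and $\bg:=(G,G_{y_1},G_{y_2})^t$. We have $DF=F_{x_1}+\psi F_{x_2}$ and $EDF=(E\psi)F_{x_2}$, and similarly for $G$. So (\ref{eq3.1}) reads $\bg^t\ell=0$, where $\ell=(\ell_0,\ell_1,\ell_2)^t$ is given by
$$
\ell_0:=-EDF-\lambda'DF-\nu F\,,\qquad\ell_1:=DF-\lambda F\,,\qquad\ell_2:=\varphi\ell_1-F\,D\varphi\,.
$$
By Lemma \ref{lem2.3}(3), $\ell=A\bff$ for an invertible matrix $A=A(x,y)$ with small entries. Thus
\begin{equation}\label{eq3.2}
\bg^tA\,\bff=0\,.
\end{equation}

\begin{corollary}\label{cor3.1}
On $S$ we have $\ell_2=\tau\ell_1$. The function $f:=\ell_1/\ell_0$ on $S$ is a local equation of $\Gamma$ at almost all points. Its degree on $C$ is at most $q+O(a^2)$, and $h(f(\Gamma'))\ge qd^2-O(q^2)$.
\end{corollary}

\begin{proof}
Claim \ref{claim2} says that $(\varphi-\tau)\ell_1=F\,D\varphi$ on $S$. This gives $\ell_2=\tau\ell_1$. By Lemma \ref{lem2.3}, it also shows that $\ell_1$ is a local equation of $\Gamma$ at almost all points. On $\Gamma$ we have $\ell_0=-(E\psi)F_{x_2}$, so $\ell_0$ is a unit at almost all points. Hence $f(\Gamma')$ is a non-zero function with at least $N-O(q^2)$ zeros. Finally, $f$ is a quotient of forms of bidegree $(d+O(a),O(a))$, and $ad=q+O(a^2)$.
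\end{proof}

\section{On the rationality of the osculating curves}\label{s4}

This section is devoted to the following result.

\begin{proposition}\label{prop4.1}
Either $K(C)=K(\varphi)$, or $q$ is a product of three powers of $p$, each of which is $\gg\sigma$.
\end{proposition}

The proof needs five lemmas. Let $\Omega$ be an algebraic closure of $k(y)=k(\P^2)$. Let $\hat h$ be the absolute height over $\Omega$ for which each prime divisor of $\P^2$ is weighted by its degree.

\begin{lemma}\label{lem4.1}
Let $B$ be a non-zero $3\times3$ matrix over $\Omega$ having $\bg$ as an eigenvector. If $\hat h(B)<d-1$, then $B$ is scalar.
\end{lemma}

\begin{proof}
Suppose not, and let $\mu$ be the eigenvalue. At each place, the valuation of $\mu$ is at least the least valuation of an entry of $B$. So a non-zero row $u$ of $B-\mu I$ satisfies $u\bg=0$ and $\hat h(u)\le\hat h(B)$.

Take a projective surface with a generically finite morphism to $\P^2$, of degree $n$, on which both $u$ and $\bg$ define morphisms. Let $\alpha_1$ and $\alpha_2$ be their hyperplane classes, and let $\alpha_0$ be the pull-back of a line. Then $\hat h(u)=\alpha_1\alpha_0/n$. The entries of $\bg$ are forms of degree $d$ whose base scheme consists of the $d$ reduced points of $\cY$ at infinity. Hence $d\alpha_0-\alpha_2$ is effective and $\alpha_2^2=nd(d-1)$.

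The pair $(u,\bg)$ maps the surface to the point-line flag variety, on which $\alpha_1^2-\alpha_1\alpha_2+\alpha_2^2=0$. As $\alpha_1$ is nef, $d\,\alpha_1\alpha_0\ge\alpha_1\alpha_2\ge\alpha_2^2$. So $\hat h(u)\ge d-1$, a contradiction.
\end{proof}

We also need Eisenstein's bound on the growth of Taylor coefficients. Call a power series $\sum c_\alpha t^\alpha$ over $k(M)$ \emph{moderate} if there are $b=O(a)$ and a polynomial $W$, non-zero on $M$ and of degree at most $b$ in $x$ and in $y$, such that each $W^{|\alpha|+1}c_\alpha$ is a polynomial of degree at most $(|\alpha|+1)b$ in $x$ and in $y$. The Taylor expansion of a polynomial of degree $O(a)$ is moderate.

Moderate series are stable under sums, products, inversion of units, substitution of series without constant term, and the formal implicit function theorem. To see this, give weight $i+1$ to a coefficient of degree $i$ and to its inverse. In each operation, a coefficient of degree $n$ of the result is a polynomial of weight $O(n+1)$ in the given coefficients and the inverse of a single one, of degree $0$ or $1$. For the implicit function theorem, induction shows that each monomial is a product of at most $2n-1$ quotients by that coefficient, and that the degrees of their numerators add up to at most $3n$. We shall perform only a bounded number of these operations.

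Fix a sufficiently small absolute constant $c>0$, and put
$$
m:=\lfloor c\sigma\rfloor\,,\qquad m':=\lfloor m/2\rfloor\,.
$$
As $\sigma$ is large, $m'\ge6$ and $m'\gg\sigma$.

\begin{lemma}\label{lem4.2}
For $i<m$, the vector $D^{(i)}(A\bff)$ is a multiple of $A\bff$, and $E^{(i)}(A^t\bg)$ is a multiple of $A^t\bg$.
\end{lemma}

\begin{proof}
As $\bg$ depends only on $y$, (\ref{eq3.2}) gives $\bg^tD^{(i)}\ell=0$. If $\ell$ and $D^{(i)}\ell$ are independent, then $\bg$ is proportional to their cross product. Consider both on the generic fibre of the first projection of $M$, a plane curve of degree $a$ over $k(x)$. After clearing denominators, the cross product is given by forms in $y$ of degree $O(ia)$ over $k(x)$. So the linear series it defines has degree $O(ia^2)$. The one defined by $\bg$ has degree $ad$ and no base point, since the curve avoids the points of $\cY$ at infinity. Hence $i\gg\sigma$, which is false for $i<m$ if $c$ is small. The second assertion is proved in the same way.
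\end{proof}

Let $\Theta:K(C)\to K(C)[[\eps]]$ be the Taylor expansion with respect to $y_1$ at fixed $x_1$. Thus $\Theta(x_1)=x_1$ and $\Theta(y_1)=y_1+\eps$. It commutes with the $D^{(i)}$. Both preserve regularity at $\Gamma$, because $x_1,y_1$ are local coordinates on $S$ at a general point of $\Gamma$.

\begin{lemma}\label{lem4.3}
There is a matrix $(t_{ij})$ over $K[\eps]$, congruent to the identity modulo $\eps$, such that
$$
\Theta(f)\equiv\frac{t_{10}+t_{11}f}{t_{00}+t_{01}f}\pmod{\eps^{m'}}\,.
$$
\end{lemma}

\begin{proof}
Define points $x'=x'(\delta)$ and $y'=y'(\delta,\eps)$, whose coordinates are moderate series with constant terms $x$ and $y$, by
$$
x_1'=x_1+\delta\,,\quad H(x',y)=0\,,\qquad y_1'=y_1+\eps\,,\quad H(x',y')=0\,.
$$
Let $T$ be the matrix $A(x',y')A(x',y)^{-1}$ divided by its upper left entry. It is moderate, with constant term $I$. Write $\propto$ for equality up to a unit factor. By Lemma \ref{lem4.2}, modulo $(\delta,\eps)^m$ we have
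$$
A(x',y)\bff(x')\propto\ell\,,\qquad A(x',y')^t\bg(y')\propto A(x',y)^t\bg\,.
$$
Therefore, modulo the same ideal,
\begin{equation}\label{eq4.1}
\ell(x',y')\propto T\ell\,,\qquad T^t\bg(y')\propto\bg\,.
\end{equation}

Put $\eps_i:=y_i'-y_i$, so that $\eps_1=\eps$, and write $\eps_2=\eps(\varphi+\eta)$. Then $\eta=(D\varphi)\delta+\varphi_2\eps+\cdots$. Since $D\varphi\ne0$, we may use $\eps,\eta$ as variables, and $T$ remains moderate. The subring $\cR:=k(M)[[\eps_1,\eps_2]]$ consists of the series involving only monomials $\eps^i\eta^j$ with $j\le i$. Note that $\cR\cap(\eps,\eta)^m\subseteq(\eps_1,\eps_2)^{m'}$.

We shall specialize $x$ to points of the curve $H(\cdot,y)=0$ over $\Omega$. On a line defined over $k$, $H$ restricts to a binary form of degree $a$ and height at most $a$, which has a zero of height at most $1$. So the curve has infinitely many points of height at most $1$. At all but finitely many of them, the coefficients of $T$ of degree less than $m$ are defined. Their values, and differences of two such values, are matrices of height $O(ma)$. This is less than $d-1$ when $c$ is small.

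\begin{claim}\label{claim3}
Modulo $(\eps,\eta)^m$, the entries of $T$ lie in $\cR$.
\end{claim}

Otherwise, take a monomial outside $\cR$, of least degree, which has a non-zero coefficient $B$ in $T$. The entries of $\bg(y')$ lie in $\cR$. So the coefficient of this monomial in the cross product $T^t\bg(y')\times\bg$ is $B^t\bg\times\bg$, and it vanishes by (\ref{eq4.1}). The upper left entry of $B$ is zero. By Lemma \ref{lem4.1}, $B$ vanishes at infinitely many points of the curve. So $B=0$, a contradiction.

We may now regard $T$ as a matrix over $\cR/(\eps_1,\eps_2)^{m'}$. Its coefficients satisfy the same height bound, and $T^t\bg(y_1+\eps_1,y_2+\eps_2)\propto\bg$.

\begin{claim}\label{claim4}
The coefficients of $T$ have their entries in $k(y)$.
\end{claim}

Let $T_1$ and $T_2$ be the values of $T$ at two of the above points. If they differ, let $B$ be a non-zero coefficient of $T_1-T_2$ of least degree. Again $B^t\bg\times\bg=0$ and the upper left entry of $B$ is zero, against Lemma \ref{lem4.1}. So each entry of each coefficient of $T$ takes a single value at infinitely many points of a geometrically integral curve over $k(y)$. The claim follows.

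By Lemma \ref{lem4.2}, $D^{(i)}(\ell_1/\ell_0)=0$ for $0<i<m$. So, modulo $\delta^m$, the value of $\ell_1/\ell_0$ at $(x',y')$ is its Taylor expansion in $\eps_1,\eps_2$ at fixed $x_1$. By (\ref{eq4.1}), this expansion equals $(T\ell)_1/(T\ell)_0$ modulo $(\eps_1,\eps_2)^{m'}$.

The denominators in $T$ do not vanish on $\Gamma$, by Lemma \ref{lem2.2}(3). So we may restrict to $S$, and by Claim \ref{claim4} the coefficients of $T$ restrict to matrices over $K$. It remains to put $\eps_1=\eps$ and $\eps_2=\Theta(y_2)-y_2\in K[[\eps]]$, and to use $\ell_2=\tau\ell_1$.
\end{proof}

Let $r$ be the largest power of $p$ such that $f=f_0^r$ with $f_0\in\bar K(C)$. Then $D^{(i)}f=0$ for $0<i<r$, that is, $f\in K\cdot K(C)^r$. We have $r>1$ by Lemma \ref{lem4.2}. Also $r$ divides $q$, because $f$ has order $q$ at $P_\Gamma$.

\begin{lemma}\label{lem4.4}
If $r<q$, then $r$ is a product of two powers of $p$, each of which is $\gg\sigma$.
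\end{lemma}

\begin{proof}
Let $f':=D^{(r)}f=(Df_0)^r\ne0$. Let $\cO$ be the local ring of $C$ at $\Gamma$. It has uniformizer $f$, so $f'=uf^j$ for a unit $u$. Since $f_0$ has order $q/r>1$ at $P_\Gamma$, we have $j\ge1$. The curve $C$ has geometric genus at most $(a-1)(a-2)/2$, and $x_1$ has degree at most $a$ on it. So $Df_0=df_0/dx_1$ has at most $a^2+2\deg f_0$ zeros. With Corollary \ref{cor3.1}, this gives
\begin{equation}\label{eq4.2}
jq\le ra^2+2\deg f\le ra^2+3q\,.
\end{equation}

On $K\cdot K(C)^r$ the operator $D^{(r)}$ is a $K$-derivation. Applying it to Lemma \ref{lem4.3}, we obtain
$$
\Theta(f')\equiv\frac{\det(t_{ij})}{(t_{00}+t_{01}f)^2}\,f'\pmod{\eps^{m'}}\,.
$$
Hence $f^j$ divides $\Theta(f)^j$ in $\cO[\eps]/(\eps^{m'})$.

Write $\Theta(f)=f+f_1\eps+\cdots$. Here $f_1$ is a unit of $\cO$, because $f$ is a local equation of the smooth curve $\Gamma$ and $Df=0$. Let $n$ be the largest power of $p$ dividing $j$. The coefficient of $\eps^n$ in $\Theta(f)^j$ is $(j/n)f^{j-n}f_1^n$, which is not divisible by $f^j$. So $n\ge m'\gg\sigma$. As $n\ge6$, (\ref{eq4.2}) yields $r/n\ge q/(2a^2)\gg\sigma$.
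\end{proof}

\begin{lemma}\label{lem4.5}
If $e:=[K(C):K(\varphi)]\ge2$, then $q/r\gg\sigma$.
\end{lemma}

\begin{proof}
Clearing denominators in the characteristic polynomial of $f$ over $K(\varphi)$ gives a polynomial $R(s,t)\in K[s,t]$ with $R(\varphi,f)=0$. We take it to be a power of an irreducible polynomial. It has degree $\deg f$ in $s$ and degree $e$ in $t$. Since $\varphi$ is separating,
$$
K(C)=K(\varphi)\otimes_{K(\varphi^r)}\bigl(K\cdot K(C)^r\bigr)\,.
$$
As $f\in K\cdot K(C)^r$, it follows that $R\in K[s^r,t]$.

The polynomial $R$ defines the direct image of $S$ in $\P^1\times\P^1\times\cY$. So $h(R)$ is the intersection number of a fibre of $\varphi$ and a fibre of $f$, on a model of $S$ where both are morphisms. These two nef classes are bounded above by the nef classes $\cO(a,a)$ and $\cO(d+O(a),O(a))$. On $S$,
$$
\cO(1,0)^2=q+1\,,\qquad\cO(1,0)\cdot\cO(0,1)=ad\,,\qquad\cO(0,1)^2=0\,.
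$$
Hence $h(R)=O(q^2)$.

Regard $R(\tau,t)$ as a non-zero binary form of degree $e$. By (\ref{eq2.5}) and Corollary \ref{cor3.1}, its height is at most
$$
h(R)+h(\tau)\deg f\le qd^2+O(q^2)\,.
$$
One of its zeros is $f(\Gamma')$, whose height is at least $qd^2-O(q^2)$. So the heights of the other $e-1$ zeros add up to $O(q^2)$. As $e\ge2$, one of them, say $t_0\in\P^1(\bar K)$, satisfies $e\,h(t_0)=O(q^2)$.

Now $R(s,t_0)$ is a non-zero polynomial in $s^r$, of height at most $h(R)+e\,h(t_0)=O(q^2)$, and it vanishes at $s=\tau$. Therefore $rd(d-1)=h(\tau^r)=O(q^2)$. This means that $q/r\gg d^2/q\gg\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4.1}]
Suppose that $K(C)\ne K(\varphi)$. By Lemma \ref{lem4.5}, $q/r\gg\sigma$, and in particular $r<q$. Lemma \ref{lem4.4} supplies the other two factors.
\end{proof}

\section{The spectrum of the degrees}\label{s5}

It remains to treat the first alternative in Proposition \ref{prop4.1}.

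\begin{proposition}\label{prop5.1}
If $K(C)=K(\varphi)$, then $z=0$, that is, $q+1=ad$.
\end{proposition}

\begin{proof}
Let $\tilde S$ be the normalization of $S$, and let $\pi:\tilde S\to\P^2$ be the projection. The generic fibre of $\tilde S\to\cY$ is $\P^1_K$. On it,
$$
\pi^*\cX=\Gamma+\Gamma'+\sum m_iB_i\,,\qquad\sum m_i\deg B_i=z\,,
$$
where each $B_i$ is a closed point whose closure in $\tilde S$ is contracted by $\pi$ to a point of $Z$.

\begin{claim}\label{claim5}
$z\le3a-2$.
\end{claim}

The map $\pi$ is \'etale at a general point of $\Gamma$, since $\Gamma$ maps isomorphically to $\cX$ and has multiplicity one in $\pi^*\cX$. So $\pi$ is separable, and its ramification divisor has degree $3a-2$ on $\P^1_K$. Take local coordinates at $\pi(B_i)$, one of which is an equation of $\cX$. Along $B_i$ they vanish to order $m_i$ and to order at least $1$. So the Jacobian vanishes along $B_i$ to order at least $m_i$, and the claim follows.

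\begin{claim}\label{claim6}
Every fibre of $\tilde S\to\cY$ is irreducible.
\end{claim}

The fibre of $S$ over $\rho(P)$ is a plane curve of degree $a$ which cuts out $Z+qP+\Phi(P)$ on $\cX$. By Claim \ref{claim5}, an irreducible component of degree $b$ meets $\cX$ at $P$ with multiplicity at least $bd-3a$, and $bd-3a>ab$. By (\ref{eq2.1}), two distinct components of degrees $b\le b'$ would meet at $P$ with multiplicity greater than $ab\ge bb'$. This contradicts B\'ezout's theorem, so there is only one component.

Differentiate a local equation of $S$ with respect to a local parameter of $\cY$ at $\rho(P)$. This gives a form of degree $a$. By the computation in Lemma \ref{lem2.3}(2), where $\gamma'$ is a unit if $\Phi(P)\ne P$, the form meets $\cX$ at $P$ with multiplicity at most $z+1<d-3a$. So it does not vanish on the component. Thus $S$ is smooth at a general point of the fibre, and the claim follows.

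We now use the rational intersection numbers of Weil divisors on the normal surface $\tilde S$; see \cite[Ex. 8.3.11]{fulton}. Distinct irreducible curves meet non-negatively. By Lemma \ref{lem2.3}(2),
$$
d^2=\pi^*\cX\cdot\Gamma\ge\Gamma^2+\Gamma\cdot\Gamma'\ge\Gamma^2+qd^2-O(q^2)\,,
$$
and so $\Gamma^2<0$.

Suppose that $z>0$. Let $B$ be the closure of one of the $B_i$, and let $n$ be its degree over $\cY$. Since $\pi$ contracts $B$, the Hodge index theorem gives $B^2\le0$. Hence $(qB-n\Gamma)^2<0$. On the other hand, $qB-n\Gamma$ has degree zero on $\P^1_K$. So it is linearly equivalent to a divisor supported on fibres, and by Claim \ref{claim6} its square is zero. This contradiction shows that $z=0$.
\end{proof}

We now drop the standing assumption on $d^2/q$.

\begin{theorem}\label{thm5.1}
There is an absolute constant $C_0$ with the following property. Let $q=p^v$, and let $d$ be a positive integer such that
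$$
d^2>C_0\,q\,p^{\lfloor v/3\rfloor}\,.
$$
Then a non-singular plane $\fq$-maximal curve of degree $d$ exists if and only if $d$ divides $q+1$.
\end{theorem}

\begin{proof}
If $d$ divides $q+1$, the Fermat curve of degree $d$ is $\fq$-maximal. Conversely, let $\cX$ be a plane $\fq$-maximal curve whose degree $d$ does not divide $q+1$. For $C_0$ large, the results above apply to $\cX$. By Propositions \ref{prop5.1} and \ref{prop4.1}, $q$ is a product of three powers of $p$, each $\gg d^2/q$. The smallest of them is at most $p^{\lfloor v/3\rfloor}$. So $d^2\ll q\,p^{\lfloor v/3\rfloor}$, which is a contradiction for $C_0$ large.
\end{proof}

\begin{corollary}\label{cor5.1}
Let $d$ be the degree of a non-singular plane $\fq$-maximal curve.
\begin{enumerate}
\item[\rm(1)] If $q=p$ or $q=p^2$, then $d\mid q+1$ or $d\le\sqrt{C_0q}$.
\item[\rm(2)] For every $q$, either $d\mid q+1$ or $d\le\sqrt{C_0}\,q^{2/3}$.
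\end{enumerate}
\end{corollary}

In particular, for large $q$ the function $d_5(q)$ in (\ref{eq1.1}) may be replaced by $(q+1)/3$. Also, the degree $(q+2)/2$, left open in \cite[Remark 2.4(iv)]{akt}, does not occur for large even $q$.

\begin{remark}\label{rem5.1}
Let $n\ge6$ be such that $p=2n^2-2n+1$ is prime. Then $n^2-n+1$ divides $p+1$. By \cite[Thm. 3.1]{akt}, the non-singular Hurwitz curve
$$
X^nY+Y^nZ+Z^nX=0
$$
is $\mathbf F_{p^2}$-maximal. Its degree $d=n+1$ exceeds $\sqrt{p/2}$. It does not divide $p+1$, since $p+1\equiv6\pmod d$. An example is $p=113$, $d=9$. Bunyakovsky's conjecture predicts infinitely many such primes. If it holds, Corollary \ref{cor5.1}(1) is sharp for $q=p$ up to the value of $C_0$.
\end{remark}

\begin{remark}\label{rem5.2}
The constant $C_0$ is effective, but we have not computed it. For $v\ge3$ we do not know whether $d\nmid q+1$ implies $d=O(\sqrt q)$. By Proposition \ref{prop5.1}, it would be enough to exclude the second alternative in Proposition \ref{prop4.1}.
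\end{remark}

\end{document}
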